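\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nt}{\big|^{\rm n.t.}_{\partial\RR^n_+}}

\begin{document}

\title[The generator of the Poisson semigroup]
{A short identification of the generator of the $L^p$-Poisson semigroup of an elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 35J47, 47D06. Secondary: 35J57, 42B15, 42B37.}

\keywords{Poisson semigroup, elliptic system, infinitesimal generator, Regularity problem,
Dirichlet-to-Normal map, Fourier multiplier}

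\begin{abstract}
Martell, D.~Mitrea, I.~Mitrea and M.~Mitrea proved that the $L^p$-Poisson semigroup of a strongly
elliptic, constant coefficient, second-order system in the upper half-space is generated by the
Dirichlet-to-Normal map, defined on those data in the Sobolev space $L^p_1$ for which the
Regularity problem has a solution. We give a short proof of their theorem, including its singular
integral formula for the generator. The proof rests on the observation that the semigroup law
forces the Fourier transform of the Poisson kernel to be the exponential of a smooth, invertible
matrix symbol which is homogeneous of degree one. It also gives more: for every such system the
domain of the generator is all of $L^p_1$, and the Regularity problem of every order is well-posed.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Fix integers $n\geq 2$ and $M\geq 1$, together with matrices
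$A_{rs}=(a^{\alpha\beta}_{rs})_{1\leq\alpha,\beta\leq M}\in\CC^{M\times M}$ for $1\leq r,s\leq n$.
This note concerns the system
\begin{equation}\label{L-def}
L=\sum_{r,s=1}^n A_{rs}\partial_r\partial_s ,
\end{equation}
which acts on $\CC^M$-valued functions. It is always assumed to be strongly elliptic: for some $c>0$,
\begin{equation}\label{L-ell}
{\rm Re}\sum_{r,s=1}^n\zeta_r\zeta_s\langle A_{rs}\eta,\eta\rangle\geq c\,|\zeta|^2|\eta|^2,
\qquad \zeta\in\RR^n,\ \eta\in\CC^M.
\end{equation}
In particular, $A_{nn}$ is invertible.

Points of $\RR^n_+$ are written $(x',t)$, with $x'\in\RR^{n-1}$ and $t>0$. We fix an aperture
$\kappa>0$. For a function $u$ in $\RR^n_+$, we denote by $(\cN u)(x')$ the supremum of $|u|$ over
the cone $\{(y',t):|x'-y'|<\kappa t\}$, and by $u\nt(x')$ the limit of $u$ at $(x',0)$ from within
this cone. We also fix $p\in(1,\infty)$, with conjugate exponent $p'$. The symbols $L^p$ and $L^p_k$
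stand for the Lebesgue space and the Sobolev space of order $k$ of $\CC^M$-valued functions on
$\RR^{n-1}$. For a function $\Psi$ on $\RR^{n-1}$ we put $\Psi_t(x'):=t^{1-n}\Psi(x'/t)$.

Let $P$ be the Agmon--Douglis--Nirenberg Poisson kernel of $L$, recalled in Theorem~\ref{T-Poisson}.
The semigroup to be studied comes from the following result of Martell, D.~Mitrea, I.~Mitrea and
M.~Mitrea.

\begin{theorem}[\cite{K-MMMM}]\label{T-Dir}
For every $f\in L^p$ the Dirichlet problem
\begin{equation}\label{Dp}
(D_p)\qquad u\in\mathscr{C}^\infty(\RR^n_+),\quad Lu=0,\quad \|\cN u\|_p<\infty,\quad
u\nt=f\ \text{ a.e.}
\end{equation}
has exactly one solution, namely $u(x',t)=(P_t\ast f)(x')$, and $\|\cN u\|_p\approx\|f\|_p$.
The operators given by $T(0)f:=f$ and $T(t)f:=P_t\ast f$ for $t>0$ form a bounded $C_0$-semigroup
on $L^p$.
\end{theorem}

The generator of this semigroup is $\bA f:=\lim_{t\to0^+}(T(t)f-f)/t$. Its domain $D(\bA)$ consists
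of those $f\in L^p$ for which the limit exists in $L^p$. The Regularity problem with datum
$f\in L^p_1$ asks for a function $u$ such that
\begin{equation}\label{Rp}
(R_p)\qquad u\text{ solves $(D_p)$ with datum $f$},\qquad \|\cN(\nabla u)\|_p<\infty .
\end{equation}
We shall prove the following theorem.

\begin{theorem}\label{T-main}
Let $L$ be as in \eqref{L-def}--\eqref{L-ell} and let $p\in(1,\infty)$.
\begin{enumerate}
\item[(i)] One has $D(\bA)=L^p_1$, and $\|\bA f\|_p\approx\|\nabla f\|_p$ for $f\in L^p_1$.

\item[(ii)] For every $f\in L^p_1$ the problem $(R_p)$ has exactly one solution $u$. It satisfies
$\|\cN(\nabla u)\|_p\approx\|\nabla f\|_p$, the nontangential trace of $\partial_nu$ exists a.e., and
\begin{equation}\label{DN}
\bA f=(\partial_nu)\nt .
\end{equation}

\item[(iii)] Let $E$ be the canonical fundamental solution of $L$ {\rm(}see Theorem~\ref{T-FS}{\rm)},
and suppose that the matrices used to write $L$ in \eqref{L-def} satisfy
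\begin{equation}\label{conormal}
\sum_{r=1}^n(\partial_rE)(x',0)\,A_{rn}=0\quad\text{for all }\,x'\in\RR^{n-1}\setminus\{0\}.
\end{equation}
Then for every $f\in L^p_1$ and a.e.\ $x'\in\RR^{n-1}$,
\begin{align}\label{formula}
(\bA f)(x')={}&-\sum_{s=1}^{n-1}A_{nn}^{-1}A_{ns}(\partial_sf)(x')\\
&-2\sum_{s=1}^{n-1}\sum_{r=1}^n\lim_{\varepsilon\to0^+}\int_{|x'-y'|>\varepsilon}
(\partial_rE)(x'-y',0)\,A_{rs}(\partial_sf)(y')\,dy'.\nonumber
\end{align}
\end{enumerate}
The constants implicit in $\approx$ depend only on $n$, $p$, $\kappa$ and $L$.
\end{theorem}

This contains the main result of the same authors' paper \cite[Theorem~1.3]{S-MMMM}. That result
says that $D(\bA)$ is a dense subspace of $L^p_1$, that it coincides with the set of data for which
$(R_p)$ is solvable, and that \eqref{DN} holds on it. Under \eqref{conormal} it adds that
$D(\bA)=L^p_1$ and gives \eqref{formula}, written there in components. By (i) and (ii), the domain
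and the set of solvable data are both equal to $L^p_1$, whether or not \eqref{conormal} holds.

The solvability of $(R_p)$ for general $L$ was left open in \cite{S-MMMM}. The well-posedness results
of \cite{H-MMMM}, and their recent extension to Banach function spaces by Mar\'{\i}n \cite{Marin},
require $L$ to have a so-called distinguished coefficient tensor, and the introduction of
\cite{Marin} states that well-posedness is not expected for arbitrary $L$. Theorems~\ref{T-main}
and~\ref{T-powers} show that for data in $L^p_k$ strong ellipticity is enough.

The hard step in \cite{S-MMMM} is to control the tangential derivatives of $u$ by its normal
derivative. It is carried out there with square function estimates, duality, interior estimates and
a Fatou theorem, after which a divergence theorem with nontangential traces shows that the datum
lies in $L^p_1$. None of these tools enters the argument below. The semigroup law gives
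$\widehat P(t\xi)=e^{tm(\xi)}$ for some matrix $m(\xi)$, and this matrix is invertible because
$\widehat P$ vanishes at infinity. Hence $\bA f$ and $\nabla f$ are obtained from each other by
homogeneous Fourier multipliers of degree zero. The boundedness of such multipliers is the only
singular integral estimate needed for (i) and (ii). Some such estimate is unavoidable, since for
$L=\Delta$ the equivalence in (i) amounts to the boundedness of the Riesz transforms.
For (iii) we follow \cite{S-MMMM} in expressing $P$ through $E$ and integrating by parts, but the
general jump formula used there is replaced by computing the flux through a cylinder.

The use of the Fourier transform for constant coefficients is of course not new. For the $L^2$
theory see Alfonseca, Auscher, Axelsson, Hofmann and Kim \cite[\S10]{AAAHK}, who factor the symbol
of a scalar operator, and Auscher, Axelsson and McIntosh \cite{AAM}, who treat systems. The closest
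result to the solvability assertion in (ii) that we know is due to Auscher and Mourgoglou
\cite[\S14.1]{AM}. They obtain the well-posedness of a homogeneous version of the $L^p$ Regularity
problem for constant coefficients from their theory of first order systems, under an accretivity
hypothesis on the coefficient tensor which implies \eqref{L-ell}. Amenta and Auscher \cite{AA} remark
that multiplier theory gives such results more simply. Our point is that, under \eqref{L-ell} alone,
the required multipliers can be read off from the semigroup law, with no analysis of the
characteristic roots of $L$. The study of the domain of the generator goes back to Dahlberg
\cite{Dah}, for the Laplacian in a Lipschitz graph domain. For scalar operators with variable
coefficients see Hofmann \cite{Hof} and Maekawa and Miura \cite{MM}. Our argument depends on
translation invariance, so it does not apply in those settings or in that of \cite[\S6]{S-MMMM}.

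The results we quote are stated in \S\ref{S-2}. Theorem~\ref{T-main} is proved in \S\ref{S-3}, and
\S\ref{S-4} draws the consequences for the powers of $\bA$.

\section{Analytical tools}\label{S-2}

We write $I$ for the $M\times M$ identity matrix, and we let $L$ act on matrix-valued functions
column by column. The first two theorems describe the kernels $P$ and $E$ appearing in \S\ref{S-1}.
The Poisson kernel was constructed in \cite{ADN}, and its uniqueness and semigroup law were proved
in \cite{K-MMMM}. These facts are collected in \cite[Theorems~1 and~2]{F-MMMM}.

\begin{theorem}\label{T-Poisson}
There is exactly one measurable function $P:\RR^{n-1}\to\CC^{M\times M}$ such that, with
$K(x',t):=P_t(x')$ and for some constant $C$,
\begin{equation}\label{P-def}
|P(x')|\leq C(1+|x'|)^{-n},\qquad \int_{\RR^{n-1}}P(x')\,dx'=I,\qquad LK=0\ \text{ in }\RR^n_+ .
\end{equation}
It satisfies $P_s\ast P_t=P_{s+t}$ for $s,t>0$. Moreover, $K$ is smooth in $\RR^n_+$ and, for every
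multi-index $\alpha$,
\begin{equation}\label{K-est}
|(\partial^\alpha K)(x)|\leq C_\alpha|x|^{1-n-|\alpha|},\qquad x\in\RR^n_+ .
\end{equation}
\end{theorem}

By the canonical fundamental solution of $L$ we mean, as in \cite{S-MMMM}, the one constructed in
\cite[Theorem~11.1]{DM}. It is used only in part (iii), and only through the following properties.

\begin{theorem}[\cite{DM}]\label{T-FS}
The $\CC^{M\times M}$-valued function $E$ is locally integrable in $\RR^n$, even, and smooth away from
the origin. Its first derivatives are positive homogeneous of degree $1-n$. It is a fundamental
solution of $L$, and its transpose is a fundamental solution of the transposed system. That is, in
the sense of distributions,
\begin{equation}\label{E-eq}
\sum_{r,s=1}^nA_{rs}\,\partial_r\partial_sE=\delta I=\sum_{r,s=1}^n(\partial_r\partial_sE)\,A_{rs},
\end{equation}
where $\delta$ is the Dirac mass at the origin.
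\end{theorem}

Since $n\geq2$, the pointwise first derivatives of $E$ are also its distributional ones.

Finally, we need three textbook facts. For (a) and (b) see \cite[Ch.~IV, Theorem~3]{St70} and
\cite[Ch.~II, Theorem~4]{St70}, and for (c) see \cite[Theorem~8.15]{Fol}. They apply entrywise to
matrix-valued symbols and kernels. The Fourier transform is always taken in $\RR^{n-1}$, with
$\widehat g(\xi)=\int e^{-ix'\cdot\xi}g(x')\,dx'$.

\begin{theorem}\label{T-HA}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[(a)] If $\sigma\in\mathscr{C}^\infty(\RR^{n-1}\setminus\{0\})$ is positive homogeneous of degree
zero, then the Fourier multiplier with symbol $\sigma$ extends from $L^2\cap L^p$ to a bounded
operator on $L^p$.

\item[(b)] If $h\in\mathscr{C}^\infty(\RR^{n-1}\setminus\{0\})$ is odd and positive homogeneous of
degree $1-n$, and $g\in L^p$, then
$\lim_{\varepsilon\to0^+}\int_{|x'-y'|>\varepsilon}h(x'-y')g(y')\,dy'$ exists for a.e.\ $x'$.

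\item[(c)] If $\Psi$ is measurable, $|\Psi(x')|\leq C(1+|x'|)^{-n}$, and $g\in L^p$, then
$\Psi_t\ast g\to\big(\int\Psi\big)g$ a.e.\ as $t\to0^+$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{S-3}

The first task is to find the symbol of the semigroup.

\begin{proposition}\label{P-symbol}
There is a smooth function $m:\RR^{n-1}\setminus\{0\}\to\CC^{M\times M}$, positive homogeneous of
degree one and with invertible values, such that
\begin{equation}\label{symbol}
\widehat P(t\xi)=e^{tm(\xi)}\qquad\text{for all }\,t\geq0\,\text{ and }\,\xi\neq0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi\neq0$. Since $\widehat{P_t}(\xi)=\widehat P(t\xi)$, Theorem~\ref{T-Poisson} shows that
$t\mapsto\widehat P(t\xi)$ is a continuous semigroup of matrices on $[0,\infty)$, equal to $I$ at
$t=0$. Every such semigroup is an exponential (see, e.g., \cite[\S1.1]{Pa83}), so \eqref{symbol} holds
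with $m(\xi):=\frac{d}{dt}\widehat P(t\xi)\big|_{t=0^+}$. This formula shows that $m$ is positive
homogeneous of degree one.

If $m(\xi)\eta=0$, then $\widehat P(t\xi)\eta=\eta$ for all $t>0$. Letting $t\to\infty$, we get
$\eta=0$ from the Riemann--Lebesgue lemma. Hence $m(\xi)$ is invertible.

For each integer $k\geq1$, estimate \eqref{K-est} at the points $(x',1)$ shows that
$(1+|x'|)^{2k-1}\Delta^kP$ is integrable on $\RR^{n-1}$. Thus $|\xi|^{2k}\widehat P(\xi)$ is of class
$\mathscr{C}^{2k-1}$ for every $k$, and $\widehat P$ is smooth away from the origin. So is $m$,
because differentiating \eqref{symbol} at $t=1$ gives
\[
m(\xi)=\widehat P(\xi)^{-1}\sum_{j=1}^{n-1}\xi_j\,(\partial_j\widehat P\,)(\xi).\qedhere
\]
\end{proof}

This is all the preparation needed for the first two parts of the theorem.

\begin{proof}[Proof of Theorem~\ref{T-main}, parts {\rm(i)} and {\rm(ii)}]
For $1\leq j\leq n-1$ let $U_j$ and $V_j$ be the Fourier multipliers with symbols
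\[
-i\xi_j|\xi|^{-2}m(\xi)\qquad\text{and}\qquad i\xi_j\,m(\xi)^{-1},
\]
respectively. They are bounded on $L^p$ by Proposition~\ref{P-symbol} and Theorem~\ref{T-HA}(a), and
$\sum_jU_j\partial_j$ has symbol $m$. Consider also the averages
$S_tf:=\frac1t\int_0^tT(s)f\,ds$ for $t>0$. Each $S_t$ is bounded on $L^p$, and $S_tf\to f$ in $L^p$
as $t\to0^+$ by strong continuity. By \eqref{symbol}, the symbol of $S_t$ is
$\sigma_t:=\frac1t\int_0^te^{sm}\,ds$, which satisfies
\[
\frac{e^{tm}-I}{t}=\sigma_t\,m=m\,\sigma_t .
\]
Comparing Fourier transforms, we obtain for $f\in\mathscr{C}^\infty_0(\RR^{n-1})$
\begin{equation}\label{two-ids}
\frac{T(t)f-f}{t}=S_t\sum_{j=1}^{n-1}U_j\partial_jf,
\qquad\quad
\partial_jS_tf=V_j\,\frac{T(t)f-f}{t}.
\end{equation}
By density, the first identity holds for every $f\in L^p_1$, and the second holds in the sense of
distributions for every $f\in L^p$.

Now let $t\to0^+$. If $f\in L^p_1$, the right side of the first identity converges in $L^p$, so
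$f\in D(\bA)$. If $f\in D(\bA)$, the left side of the second identity tends to $\partial_jf$ as a
distribution and its right side converges in $L^p$, so $f\in L^p_1$. The limiting identities are
\begin{equation}\label{AUV}
\bA f=\sum_{j=1}^{n-1}U_j\partial_jf,\qquad\quad \partial_jf=V_j\bA f,
\end{equation}
and (i) follows.

To prove (ii), let $f\in L^p_1$. By Theorem~\ref{T-Dir}, the only possible solution of $(R_p)$ is the
smooth function $u(x',t):=(P_t\ast f)(x')$. Since $P_t\in L^{p'}$, the map $g\mapsto(P_t\ast g)(x')$
is continuous on $L^p$ for each $(x',t)\in\RR^n_+$. Apply it to the difference quotients of $f$ in the
$j$-th variable and to $(T(h)f-f)/h$. As the step $h$ tends to $0^+$, these converge in $L^p$ to
$\partial_jf$ and $\bA f$. We find that
\begin{equation}\label{grad-u}
(\partial_ju)(\cdot,t)=P_t\ast\partial_jf\quad(1\leq j\leq n-1),\qquad
(\partial_nu)(\cdot,t)=P_t\ast\bA f .
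\end{equation}
So, by Theorem~\ref{T-Dir}, the first derivatives of $u$ are the solutions of $(D_p)$ with data
$\partial_1f,\dots,\partial_{n-1}f$ and $\bA f$. In particular, $\partial_nu$ has nontangential trace
$\bA f$ a.e., and
\[
\|\cN(\nabla u)\|_p\approx\|\nabla f\|_p+\|\bA f\|_p\approx\|\nabla f\|_p .\qedhere
\]
\end{proof}

For part (iii) we compare $\nabla E$ at height $t$ with its boundary values truncated at radius $t$.
This is the classical way of passing from the conjugate Poisson integral to the Hilbert transform;
see \cite[Ch.~VI, \S1]{SW}. For $1\leq r,s\leq n$ put
\begin{equation}\label{Psi-G}
\Psi^r(x'):=(\partial_rE)(x',1)-\mathbf{1}_{\{|x'|>1\}}(\partial_rE)(x',0),
\qquad G_s:=\sum_{r=1}^n(\partial_rE)A_{rs}.
\end{equation}
The second equality in \eqref{E-eq} says that $\sum_{s=1}^n\partial_sG_s=\delta I$.

\begin{lemma}\label{L-flux}
One has $|\Psi^r(x')|\leq C(1+|x'|)^{-n}$ for $1\leq r\leq n$. The integral
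$c_r:=\int_{\RR^{n-1}}\Psi^r$ equals $0$ if $r<n$, and equals $\frac12A_{nn}^{-1}$ if $r=n$.
\end{lemma}

\begin{proof}
The bound follows from the mean value inequality, because $|\nabla^2E(x)|\leq C|x|^{-n}$. Since
$(\partial_rE)(\cdot,0)$ is odd,
\[
c_r=\lim_{R\to\infty}\int_{|x'|<R}(\partial_rE)(x',1)\,dx' .
\]
Let $F_1,\dots,F_n$ be matrix-valued functions which are smooth away from the origin, odd, and
positive homogeneous of degree $1-n$. Suppose that $\sum_s\partial_sF_s=\delta B$ for a constant
matrix $B$. Then the flux of $(F_1,\dots,F_n)$ out of the cylinder $\{|x'|<R,\ |x_n|<1\}$ is $B$.
The lateral boundary contributes $O(R^{n-2}R^{1-n})=O(1/R)$. The top and the bottom contribute
equally, because $F_n$ is odd. Hence
\[
B=2\lim_{R\to\infty}\int_{|x'|<R}F_n(x',1)\,dx' .
\]
For $r<n$ take $F_n=\partial_rE$, $F_r=-\partial_nE$, and all other components zero. Then $B=0$, so
$c_r=0$. Next take $F_s=G_s$ for all $s$. Then $B=I$, so $I=2\sum_rc_rA_{rn}=2c_nA_{nn}$.
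\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}, part {\rm(iii)}]
Condition \eqref{conormal} gives $2G_n(\cdot,1)=2\sum_r\Psi^rA_{rn}$. By Lemma~\ref{L-flux}, this
function has the first two properties in \eqref{P-def}. It also has the third, since its dilates are
the functions $2G_n(\cdot,t)$ and $LG_n=0$ in $\RR^n_+$. The uniqueness in Theorem~\ref{T-Poisson}
yields $K=2G_n$, and therefore $\partial_nK=-2\sum_{s<n}\partial_sG_s$ in $\RR^n_+$.

Let $f\in L^p_1$ and $t>0$. From \eqref{grad-u} and an integration by parts, which is legitimate
because $G_s(\cdot,t)$ and its gradient belong to $L^{p'}$, we get
\[
P_t\ast\bA f=(\partial_nK)(\cdot,t)\ast f=-2\sum_{s=1}^{n-1}G_s(\cdot,t)\ast\partial_sf .
\]
By homogeneity, $(\partial_rE)(x',t)=\Psi^r_t(x')+\mathbf{1}_{\{|x'|>t\}}(\partial_rE)(x',0)$.
Consequently,
\begin{align*}
(P_t\ast\bA f)(x')={}&-2\sum_{s=1}^{n-1}\sum_{r=1}^n\big(\Psi^r_t\ast(A_{rs}\partial_sf)\big)(x')\\
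&-2\sum_{s=1}^{n-1}\sum_{r=1}^n\int_{|x'-y'|>t}(\partial_rE)(x'-y',0)\,A_{rs}(\partial_sf)(y')\,dy' .
\end{align*}
Let $t\to0^+$. The left side tends a.e.\ to $\bA f$. By Theorem~\ref{T-HA}(c) and Lemma~\ref{L-flux},
the first line on the right tends a.e.\ to $-\sum_{s<n}A_{nn}^{-1}A_{ns}\partial_sf$. Each of the
scalar integrals making up the second line converges a.e., by Theorem~\ref{T-HA}(b). This proves
\eqref{formula}.
\end{proof}

\section{Powers of the infinitesimal generator}\label{S-4}

Let $k\geq1$ be an integer. The Regularity problem $(R^k_p)$ with datum $f\in L^p_k$ asks for a
solution $u$ of $(D_p)$ such that $\|\cN(\nabla^\ell u)\|_p<\infty$ for $0\leq\ell\leq k$. In
\cite[Theorem~5.2]{S-MMMM}, the space $D(\bA^k)$ is identified with the set of data for which this
problem is solvable. The identities \eqref{AUV} and \eqref{grad-u} show that this set is always the
whole Sobolev space.

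\begin{theorem}\label{T-powers}
Let $L$ be as in \eqref{L-def}--\eqref{L-ell}, let $p\in(1,\infty)$, and let $k\geq1$ be an integer.
Then $D(\bA^k)=L^p_k$. For every $f\in L^p_k$ the problem $(R^k_p)$ has exactly one solution $u$, and
\begin{equation}\label{higher}
\sum_{\ell=0}^k\|\cN(\nabla^\ell u)\|_p\leq C\|f\|_{L^p_k},\qquad
\bA^kf=(\partial_n^ku)\nt\ \text{ a.e.},
\end{equation}
with $C$ independent of $f$.
\end{theorem}

\begin{proof}
The operators $U_j$ and $V_j$ are bounded on $L^p$ and commute with translations, so they are bounded
on every $L^p_k$. By \eqref{AUV}, the operator $\bA$ maps $L^p_{k+1}$ boundedly into $L^p_k$, and any
$f\in L^p_1$ with $\bA f\in L^p_k$ belongs to $L^p_{k+1}$. Since
$D(\bA^{k+1})=\{f\in D(\bA):\bA f\in D(\bA^k)\}$, induction gives $D(\bA^k)=L^p_k$.

For $f\in L^p_k$ and $u(x',t):=(P_t\ast f)(x')$, repeated use of \eqref{grad-u} gives
\[
(\partial_{x'}^{\alpha}\partial_n^\ell u)(\cdot,t)=P_t\ast(\partial^{\alpha}\bA^\ell f)
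\qquad\text{whenever }\,|\alpha|+\ell\leq k .
\]
Theorem~\ref{T-Dir} now yields \eqref{higher}, as well as uniqueness.
\end{proof}

\end{document}
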